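\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\lk}{Link}
\DeclareMathOperator{\st}{Star}
\DeclareMathOperator{\Prod}{prod}

\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Birman's conjecture for Artin groups of FC-type, even Artin groups and virtual braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the desingularization map of a singular Artin monoid is injective when the Artin group is of FC-type (in particular, of spherical type), even, or two-dimensional. We prove the same for virtual singular braids.
\end{abstract}

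\noindent{\bf MSC 2020 classification}: 20F36, 20F65, 20M05, 20C07.

\section{Introduction}
Let $\Gamma=(V,E,m)$ be an {\it Artin graph}, by which we mean a finite simplicial graph in which each edge $\{u,v\}$ carries an integer label $m_{u,v}\geq 2$. Write $\Prod(u,v,n)$ for the word $uvu\cdots$ with $n$ letters. The {\it Artin group} $G_\Gamma$ is generated by $V$, with one relation $\Prod(u,v,m_{u,v})=\Prod(v,u,m_{u,v})$ for each edge. Adding the relations $v^2=1$ gives the {\it Coxeter group} $C_\Gamma$.

The graph $\Gamma$ is of {\it spherical type} if $C_\Gamma$ is finite, and of {\it FC-type} if all its complete subgraphs are of spherical type. It is {\it even} if all labels are even, and {\it two-dimensional} if no three vertices span a subgraph of spherical type.

For adjacent vertices $u,v$ put
$$r_{u,v}=\Prod(v,u,m_{u,v}-1),\qquad u*v=\begin{cases}u&\text{if $m_{u,v}$ is even,}\\ v&\text{if $m_{u,v}$ is odd,}\end{cases}$$
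so that the Artin relation reads $u\,r_{u,v}=r_{u,v}\,(u*v)$. The {\it singular Artin monoid} $M_\Gamma$ is obtained from $G_\Gamma$ by adjoining a monoid generator $\tau_v$ for each $v\in V$, subject to
\begin{equation}\label{eq: relations}
\tau_v v=v\tau_v,\qquad \tau_u\,r_{u,v}=r_{u,v}\,\tau_{u*v},\qquad \tau_u\tau_v=\tau_v\tau_u\ \text{ if } m_{u,v}=2,
\end{equation}
where the second relation is imposed for every ordered pair of adjacent vertices. In type $A_n$ this is the monoid of singular braids of Baez and Birman \cite{Baez, Birman}, and the general definition is due to Corran \cite{Corran}. The {\it desingularization map} is the multiplicative homomorphism
$$\eta\colon M_\Gamma\longrightarrow \bZ[G_\Gamma],\qquad \eta(v^{\pm1})=v^{\pm1},\qquad \eta(\tau_v)=v-v^{-1},$$
on which the theory of Vassiliev invariants is based.

Birman \cite{Birman} conjectured that $\eta$ is injective for braid groups, and the conjecture was later extended to all Artin groups (see \cite{Corran, GP05, East}). It has been proved in the following cases:
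\begin{enumerate}
\item for braid groups, by Paris \cite{Paris}, who also treated the analogous question for braids on closed surfaces \cite{ParisSurf},
\item for right-angled Artin groups, by Godelle and Paris \cite{GP05},
\item for the dihedral types $I_2(p)$, by East \cite{East}.
\end{enumerate}
We are not aware of a proof in any of the spherical types $D_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$.

Call $\Gamma$ {\it irreducible} if $V$ cannot be split into two non-empty sets so that each vertex of the first is joined to each vertex of the second by an edge labelled $2$. The {\it Deligne complex} of $\Gamma$, whose definition is recalled in Section \ref{sec: retractions}, is always given the Moussong metric of \cite{CD}. Our main result is the following.

\begin{thm}\label{thm: main}
Let $\Gamma$ be an Artin graph. Suppose that every complete irreducible subgraph of $\Gamma$ is of spherical type, or is of Euclidean type $\tilde A_n$, or has a CAT(0) Deligne complex. Then $\eta\colon M_\Gamma\to\bZ[G_\Gamma]$ is injective.

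In particular, $\eta$ is injective if $\Gamma$ is of spherical type, of FC-type, even, or two-dimensional.
\end{thm}

A version of the conjecture for the monoid $VSB_n$ of virtual singular braids is discussed by Cisneros de la Cruz and Gandolfi in \cite{CG}. It follows from Theorem \ref{thm: main}.

\begin{thm}\label{thm: virtual}
For every $n\geq2$, the desingularization map $VSB_n\to\bZ[VB_n]$ is injective.
\end{thm}

We do not prove the conjecture for all Artin groups; for instance, type $\tilde E_8$ remains open. By Theorem \ref{thm: main}, the general case would follow from the conjecture of Charney and Davis \cite{CD} that all Deligne complexes are CAT(0). Proposition \ref{prop: converse} identifies what is missing.

The proof has a group-theoretic half and a ring-theoretic half. The first establishes a property of the conjugates of the generators, which we call (R). Here we follow the method that Antol\'in and Foniqi \cite{AF} used to intersect parabolic subgroups of even Artin groups of FC-type. An element that fixes two vertices of a Bass-Serre tree fixes the geodesic between them, and retractions put it in standard position at every step of this geodesic. This reduces the problem to complete graphs (Section \ref{sec: retractions}). As odd labels are allowed, the retractions will be defined only on the pure Artin group. A second idea of \cite{AF}, to work in the kernel of a retraction onto a vertex when that kernel is again an Artin group, takes us from type $B_n$ to type $\tilde A_{n-1}$ (Section \ref{sec: kernels}).

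Parts of property (R) were known before. Its first clause is a form of the property found for braids by Fenn, Rolfsen and Zhu \cite{FRZ}, which was extended to spherical type in \cite{Corran} and to FC-type in \cite{GP05}. Geodesics of a CAT(0) Deligne complex were used for a similar purpose by Godelle \cite{Godelle}. We include proofs of what we need.

The second half is in Section \ref{sec: desingularization}. As in \cite{Paris, GP05}, the conjecture is translated into a statement about products $(a_1-1)\cdots(a_n-1)$ in the group ring of the pure Artin group. Paris proves this statement for braids by writing the pure braid group as an iterated semidirect product of free groups. The new ingredient here is Lemma \ref{lem: divisor}, which finds the left divisors of such a product by letting it act on the cosets of a cyclic subgroup. It needs no decomposition of the group, and it also gives a short proof of the theorem of Paris.

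\section{Notation}
\label{sec: notation}
All subgraphs are induced, and $\Gamma_A$ denotes the subgraph with vertex set $A\subseteq V$. The set of neighbours of a vertex $x$ is $\lk(x)$, and $\st(x)=\lk(x)\cup\{x\}$. We write $G_A$ and $C_A$ for the subgroups of $G_\Gamma$ and $C_\Gamma$ generated by $A$. By \cite{VdL}, $G_A$ is the Artin group of $\Gamma_A$, and $G_A\cap G_B=G_{A\cap B}$. The conjugates of the subgroups $G_A$ are called {\it parabolic}.

Let $\deg\colon G_\Gamma\to\bZ$ be the homomorphism that sends every vertex to $1$, and let $\theta\colon G_\Gamma\to C_\Gamma$ be the quotient map. The {\it pure Artin group} is $P_\Gamma=\ker\theta$. The group $P_A=P_\Gamma\cap G_A$ is the pure Artin group of $\Gamma_A$. Recall that for distinct $u,v\in V$ the order of $\theta(uv)$ is $m_{u,v}$ if they are adjacent, and infinite otherwise.

The assignment $\tau_v\mapsto v$ defines a homomorphism $\epsilon\colon M_\Gamma\to G_\Gamma$ which is the identity on $G_\Gamma$. For $A\subseteq V$ there is an obvious homomorphism $M_{\Gamma_A}\to M_\Gamma$, so identities that hold in $M_{\Gamma_A}$ also hold in $M_\Gamma$.

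A {\it meridian} of $G_\Gamma$ is a conjugate of an element of $V$. We say that $\Gamma$ has {\it property} (R) if it satisfies the next two conditions.
\begin{enumerate}
\item[(R1)] Let $g,h\in G_\Gamma$, $u,v\in V$ and $k\geq1$. If $gu^{2k}g^{-1}=hv^{2k}h^{-1}$, then $g\tau_ug^{-1}=h\tau_vh^{-1}$ in $M_\Gamma$.
\item[(R2)] If $a,b$ are distinct commuting meridians, then there is $g\in G_\Gamma$ such that $g^{-1}ag$ and $g^{-1}bg$ are the ends of an edge labelled $2$.
\end{enumerate}

\section{Meridians and retractions}
\label{sec: retractions}
In this section we show that property (R) passes from suitable families of subgraphs to the whole graph.

\begin{lem}\label{lem: roots}
Suppose that $\Gamma$ satisfies {\rm(R1)}. Let $a,b$ be meridians and let $k,l$ be non-zero integers.
\begin{enumerate}
\item[(i)] If $a^k=b^l$, then $a=b$.
\item[(ii)] If $a^k$ and $b^l$ commute, then $a$ and $b$ commute.
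\end{enumerate}
\end{lem}
\begin{proof}
In (i), taking degrees gives $k=l$, and so $a^{2|k|}=b^{2|k|}$. Now use (R1) and apply $\epsilon$. By (i), an element that commutes with a non-trivial power of a meridian commutes with that meridian. Using this twice gives (ii).
\end{proof}

For even graphs, killing the vertices outside $A$ defines a retraction $G_\Gamma\to G_A$. For general graphs we use the following substitute, due to Godelle and Paris \cite{GP12}; the description on edges is taken from \cite{CP}.

Let $\cS_\Gamma$ be the cover of the presentation complex of $G_\Gamma$ that corresponds to $P_\Gamma$. Its vertex set is $C_\Gamma$, and for $c\in C_\Gamma$ and $v\in V$ it has an oriented edge $e(c,v)$ from $c$ to $cv$. It contains $\cS_A=\cS_{\Gamma_A}$ as a subcomplex. Write $c=c_0c_1$, where $c_0\in C_A$ and $c_1$ is the shortest element of $C_Ac$. Send the vertex $c$ to $c_0$. If $c_1vc_1^{-1}$ is an element $u$ of $A$, send the edge $e(c,v)$ to $e(c_0,u)$, and otherwise collapse it to $c_0$. By \cite{GP12, CP}, this map of $1$-skeleta induces a homomorphism
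$$\rho_A\colon P_\Gamma\longrightarrow P_A$$
which is the identity on $P_A$.

The next lemma plays the role of \cite[Lemma 3.3]{AF}.

\begin{lem}\label{lem: retraction}
Let $A\subseteq V$, let $a$ be a meridian of $G_\Gamma$ and let $k\geq1$. If $a^{2k}\in G_A$, then $a^{2k}=hu^{2k}h^{-1}$ for some $h\in G_A$ and $u\in A$.
\end{lem}
\begin{proof}
Write $a=gvg^{-1}$ and $c=\theta(g)=c_0c_1$ as above. The element $a^{2k}$ is represented by a path from $1$ to $c$, followed by $k$ turns around the loop $e(c,v)e(cv,v)$, followed by the reverse of the path.

If $c_1vc_1^{-1}=u\in A$, then $cv=(c_0u)c_1$, and the loop is sent to $e(c_0,u)e(c_0u,u)$. Otherwise $c_1v$ is again the shortest element of its coset, and both edges of the loop are collapsed. Hence $\rho_A(a^{2k})$ is either of the form $hu^{2k}h^{-1}$ with $h\in G_A$, or trivial. As $a^{2k}\in P_A$, we have $\rho_A(a^{2k})=a^{2k}$, which is not trivial because it has degree $2k$.
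\end{proof}

Given a family $\cF$ of subsets of $V$, let $X_\cF$ be the geometric realization of the set of cosets $gG_A$, with $g\in G_\Gamma$ and $A\in\cF$, ordered by inclusion. The group $G_\Gamma$ acts on $X_\cF$, and an element that preserves a simplex fixes it pointwise. Note that $gG_A\subseteq hG_B$ forces $A\subseteq B$. The {\it Deligne complex} is $X_\cF$ for the family of all $A$ such that $\Gamma_A$ is of spherical type.

\begin{prop}\label{prop: combination}
Let $\cF$ be a family of subsets whose union is $V$, and suppose that $\Gamma_A$ has property {\rm(R)} for all $A\in\cF$. If $X_\cF$ has a $G_\Gamma$-invariant piecewise Euclidean metric which is CAT(0), then $\Gamma$ has property {\rm(R)}.
\end{prop}
\begin{proof}
There are finitely many shapes of simplices, so $X_\cF$ is complete. The fixed set of an element is a closed convex subcomplex. We refer to \cite{BH} for these facts and for projections onto convex sets.

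We first prove (R1). Let $y=gu^{2k}g^{-1}=hv^{2k}h^{-1}$. A {\it marking} is a pair $(f,w)\in G_\Gamma\times V$ with $fw^{2k}f^{-1}=y$, and its {\it value} is $f\tau_wf^{-1}$. We must show that all markings have the same value. Say that $(f,w)$ {\it lies in} the vertex $f'G_A$ of $X_\cF$ if $f\in f'G_A$ and $w\in A$. We make four observations.
\begin{itemize}
\item Every marking lies in some vertex, because $\cF$ covers $V$, and that vertex is fixed by $y$.
\item If $y$ fixes $f'G_A$, then $f'^{-1}yf'\in G_A$. By Lemma \ref{lem: retraction}, some marking lies in $f'G_A$.
\item Two markings that lie in $f'G_A$ have the same value. This is (R1) for $\Gamma_A$, conjugated by $f'$.
\item If $f'G_A\subseteq f''G_B$, then every marking that lies in the first vertex lies in the second.
\end{itemize}
Thus every vertex fixed by $y$ has a well defined value, and adjacent fixed vertices have the same value. The fixed set of $y$ contains the geodesic between any two of its points, so it is connected. This proves (R1).

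Now let $a,b$ be distinct commuting meridians. Each of them fixes a vertex. The fixed set of $a$ is invariant under $b$, so the projection onto it of a point fixed by $b$ is fixed by both elements. Therefore $a$ and $b$ fix a common vertex, and after conjugating we may assume that $a,b\in G_A$ with $A\in\cF$. By Lemma \ref{lem: retraction}, $a^2$ is the square of a meridian of $G_A$, and by Lemma \ref{lem: roots} this meridian is $a$. In the same way, $b$ is a meridian of $G_A$. So (R2) for $\Gamma_A$ provides the required conjugator.
\end{proof}

\begin{cor}\label{cor: complete}
If every complete irreducible subgraph of $\Gamma$ has property {\rm(R)}, then so does $\Gamma$.
\end{cor}
\begin{proof}
We use induction on $|V|$. We may assume that all proper subgraphs have property (R), and that $\Gamma$ is either not complete or not irreducible.

Suppose that $\st(x)\neq V$ for some $x\in V$. Then
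$$G_\Gamma=G_{\st(x)}*_{G_{\lk(x)}}G_{V-\{x\}}.$$
For $\cF=\{\st(x),\lk(x),V-\{x\}\}$, the complex $X_\cF$ is the barycentric subdivision of the Bass-Serre tree of this splitting. So Proposition \ref{prop: combination} applies.

Suppose instead that $V=A\sqcup B$ witnesses that $\Gamma$ is not irreducible. Then $G_\Gamma=G_A\times G_B$ and every meridian is a meridian of one of the factors. By \eqref{eq: relations}, $G_B$ commutes with $\tau_u$ for $u\in A$, and symmetrically. In (R1) the vertices $u,v$ must lie in the same part, say $A$. We may then replace $g,h$ by their components in $G_A$ and use (R1) for $\Gamma_A$. Condition (R2) holds for two meridians of the same factor. If $a=gug^{-1}$ and $b=hvh^{-1}$ with $g\in G_A$, $u\in A$, $h\in G_B$ and $v\in B$, then $gh$ is the required conjugator.
\end{proof}

\section{Spherical type and kernels}
\label{sec: kernels}
We now verify property (R) for the two families of complete graphs named in Theorem \ref{thm: main}.

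\subsection{Graphs of spherical type}
Let $\Gamma$ be of spherical type, and let $G^+$ be the submonoid of $G_\Gamma$ generated by $V$. Write $g\preceq h$ if $g^{-1}h\in G^+$. We need the following results of \cite{BS, Deligne}. The order $\preceq$ is a lattice order on $G_\Gamma$, invariant under left multiplication. The join of two distinct vertices $u,w$ is $\Prod(u,w,m_{u,w})=u\,r_{u,w}$. There is a central element $z\in G^+$ such that every $g\in G_\Gamma$ satisfies $z^Ng\in G^+$ for all large $N$.

The first part of the next proof is the argument behind \cite{FRZ, Corran}. The second uses the standard fact that the elements conjugating a given element into $G^+$ are closed under meets; see \cite{CGGW} for more general results of this kind.

\begin{lem}\label{lem: spherical}
Every Artin graph of spherical type has property {\rm(R)}.
\end{lem}
\begin{proof}
For (R1) it is enough to show that $u^kg=gv^k$, with $u,v\in V$ and $k\geq1$, implies $\tau_ug=g\tau_v$.

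Assume first that $g\in G^+$, and argue by induction on $\deg g$. If $g=1$, then $u^k=v^k$ and so $u=v$. Otherwise choose $w\in V$ with $w\preceq g$. If $w=u$, write $g=ug'$. Then $u^kg'=g'v^k$, and the claim follows by induction.

If $w\neq u$, put $r=r_{u,w}$, and note that $w\preceq r$. Suppose that $w\preceq u^jg$ for some $j\geq1$. Since also $u\preceq u^jg$, we get $ur\preceq u^jg$, and hence $w\preceq r\preceq u^{j-1}g$. The supposition holds for $j=k$, because $u^kg=gv^k$. Descending to $j=1$, we obtain $g=rg'$ with $g'\in G^+$. Let $u'=u*w$. From $ur=ru'$ we get $u'^kg'=g'v^k$. By \eqref{eq: relations} and induction,
$$\tau_ug=r\tau_{u'}g'=rg'\tau_v=g\tau_v.$$

The case just treated shows that $z$ commutes with every $\tau_v$. For an arbitrary $g$, apply that case to $z^Ng$ with $N$ large and cancel $z^N$.

For (R2), let $a,b$ be distinct commuting meridians, and put
$$Y=\{g\in G_\Gamma: g^{-1}ag\in G^+\}=\{g\in G_\Gamma: g\preceq ag\}.$$
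This set is non-empty and invariant under left multiplication by $z$ and by $b$. It is closed under meets, since $a(g\wedge g')=ag\wedge ag'$. Choose $h$ with $h^{-1}bh\in V$, so that $h\preceq bh$. The set $Y'=\{g\in Y:h\preceq g\}$ is non-empty, by the property of $z$, and is closed under meets. Degrees are bounded below on $Y'$, and an element $g\in Y'$ of least degree is the minimum of $Y'$.

We have $bg\in Y$ and $h\preceq bh\preceq bg$. So $bg\in Y'$, and therefore $g\preceq bg$. Now $g^{-1}ag$ and $g^{-1}bg$ are elements of $G^+$ of degree $1$, that is, vertices. They are distinct and commute, so they are joined by an edge labelled $2$.
\end{proof}

\subsection{The kernel of a retraction in type $B_n$}
Fix $n\geq3$. Let $\Delta$ be the complete graph on the vertices $s_i$, $i\in\bZ/n\bZ$, in which the edges $\{s_i,s_{i+1}\}$ have label $3$ and all others have label $2$. This is the graph of type $\tilde A_{n-1}$. Let $\Gamma$ be obtained from $\Delta$ by deleting $s_0$ and adding a vertex $x$, joined to $s_1$ with label $4$ and to $s_2,\dots,s_{n-1}$ with label $2$. This is the spherical graph of type $B_n$. Put
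$$\beta=s_1s_2\cdots s_{n-1},\qquad \zeta=x\beta.$$
Killing $s_1,\dots,s_{n-1}$ defines a retraction $G_\Gamma\to\langle x\rangle$. By a theorem of Kent and Peifer \cite{KP}, its kernel is $G_\Delta$, where $s_0=\zeta s_{n-1}\zeta^{-1}$, and
$$G_\Gamma=G_\Delta\rtimes\langle\zeta\rangle,\qquad \zeta s_i\zeta^{-1}=s_{i+1}\quad\text{for all } i\in\bZ/n\bZ.$$

\begin{lem}\label{lem: affine}
The graph $\Delta$ has property {\rm(R)}.
\end{lem}
\begin{proof}
Abbreviate $\tau_{s_i}$ to $\tau_i$. Form the monoid $M_\Delta\rtimes\langle\zeta\rangle$, in which $\zeta\tau_i\zeta^{-1}=\tau_{i+1}$. We claim that the identity of $G_\Gamma$ extends to a homomorphism
$$\phi\colon M_\Gamma\longrightarrow M_\Delta\rtimes\langle\zeta\rangle,\qquad \phi(\tau_x)=1,\qquad \phi(\tau_i)=\tau_i\quad(1\leq i\leq n-1).$$
All edges at $x$ have even labels, so the relations that involve $\tau_x$ are respected. So are those that involve neither $x$ nor $\tau_x$. It remains to check that, in the target, $x$ commutes with $\tau_i$ for $2\leq i\leq n-1$, and that $xs_1x$ commutes with $\tau_1$.

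In the braid group $\langle s_1,\dots,s_{n-1}\rangle$ we have $\beta s_{i-1}\beta^{-1}=s_i$ for $2\leq i\leq n-1$, and $\beta^2s_{n-1}\beta^{-2}=s_1$. Lemma \ref{lem: spherical} for this subgraph of $\Delta$ gives
$$\beta\tau_{i-1}\beta^{-1}=\tau_i,\qquad \beta^2\tau_{n-1}\beta^{-2}=\tau_1.$$
The same two identities hold with $\zeta$ in place of $\beta$. Hence $x=\zeta\beta^{-1}$ commutes with $\tau_i$, and $\zeta^2\beta^{-2}$ commutes with $\tau_1$. Since $x$ commutes with $s_2\cdots s_{n-1}=s_1^{-1}\beta$, we have $\zeta^2=xs_1x\,s_1^{-1}\beta^2$. So $xs_1x=\zeta^2\beta^{-2}s_1$ commutes with $\tau_1$, and the claim is proved.

To prove (R1), suppose that $gs_i^{2k}g^{-1}=s_j^{2k}$ with $g\in G_\Delta$. Then $\zeta^{1-j}g\zeta^{i-1}$ commutes with $s_1^{2k}$. By Lemma \ref{lem: spherical} it commutes with $\tau_1$ in $M_\Gamma$. Applying $\phi$ gives $g\tau_ig^{-1}=\tau_j$ in $M_\Delta$.

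To prove (R2), let $a,b$ be distinct commuting meridians of $G_\Delta$. They are meridians of $G_\Gamma$, so by Lemma \ref{lem: spherical} there are $g\in G_\Delta$ and $l\in\bZ$ such that $g\zeta^l$ conjugates two commuting vertices of $\Gamma$ to $a$ and $b$. These vertices lie in the normal subgroup $G_\Delta$, so they are of the form $s_i,s_j$. Then $g^{-1}ag=s_{i+l}$ and $g^{-1}bg=s_{j+l}$ are the ends of an edge of $\Delta$ labelled $2$.
\end{proof}

\section{Desingularization}
\label{sec: desingularization}
We begin with two statements about an arbitrary group $P$. Let $\Upsilon\subseteq P$ be a set of elements of infinite order, closed under conjugation, and assume that
\begin{enumerate}
\item[(a)] if $a,b\in\Upsilon$ and $\langle a\rangle\cap\langle b\rangle\neq\{1\}$, then $a=b$;
\item[(b)] two distinct commuting elements of $\Upsilon$ are not conjugate in $P$.
\end{enumerate}
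By (a), an element that commutes with a non-trivial power of $b\in\Upsilon$ commutes with $b$.

\begin{lem}\label{lem: divisor}
Let $a,b_1,\dots,b_l\in\Upsilon$. If $(b_1-1)\cdots(b_l-1)\in(a-1)\,\bZ[P]$, then there is an index $j$ such that $b_j=a$ and $a$ commutes with $b_1,\dots,b_{j-1}$.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of cosets $\langle a\rangle g$, with $P$ acting on the right, and let $\omega_0=\langle a\rangle$. Label the point $\omega=\langle a\rangle g$ by $\lambda(\omega)=g^{-1}ag\in\Upsilon$. The stabilizer of $\omega$ is $\langle\lambda(\omega)\rangle$, and $\lambda(\omega g)=g^{-1}\lambda(\omega)g$ for all $g\in P$.

For $b\in\Upsilon$ put $\Omega_b=\lambda^{-1}(b)$. This set is non-empty exactly when $b$ is conjugate to $a$. The element $b$ fixes $\Omega_b$ pointwise, and by (a) all other orbits of $\langle b\rangle$ in $\Omega$ are infinite. An element $\xi$ of the permutation module $\bZ[\Omega]$ has finite support, so we get the following two facts.
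\begin{enumerate}
\item[(1)] If $\xi(b-1)=0$, then $\xi$ is supported in $\Omega_b$. Indeed, its support is a finite $b$-invariant set.
\item[(2)] If $\xi(b-1)\neq0$, then the support of $\xi(b-1)$ contains two distinct points of one $\langle b\rangle$-orbit. Indeed, its coefficients add up to zero on every orbit.
\end{enumerate}

Put $\xi_0=\omega_0$ and $\xi_i=\xi_{i-1}(b_i-1)$. Since $\omega_0(a-1)=0$, the hypothesis gives $\xi_l=0$. Let $j\geq1$ be the least index with $\xi_j=0$, and let $c=b_j$. By (1), the non-zero element $\xi_{j-1}$ is supported in $\Omega_c$. In particular, $c$ is conjugate to $a$.

Suppose that $1\leq i\leq j-1$ and that $\xi_i$ is supported in $\Omega_c$. We show that $b_i$ commutes with $c$ and that $\xi_{i-1}$ is supported in $\Omega_c$.

As $\xi_i\neq0$, fact (2) gives two distinct points $\omega$ and $\omega b_i^k$ in $\Omega_c$. Comparing their labels, we find $b_i^{-k}cb_i^k=c$. Hence $b_i$ commutes with $c$. Moreover $b_i\neq c$, because $c$ fixes $\omega$ and $b_i$ does not. By (b), $b_i$ is not conjugate to $c$. So it is not conjugate to $a$, and $\Omega_{b_i}$ is empty.

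Write $\xi_{i-1}=\xi'+\xi''$, with $\xi'$ supported in $\Omega_c$ and $\xi''$ supported in its complement. Both sets are $b_i$-invariant, since $b_i$ commutes with $c$. Therefore $\xi''(b_i-1)$ is the part of $\xi_i$ that lies outside $\Omega_c$, which is zero. By (1), $\xi''$ is supported in the empty set $\Omega_{b_i}$. Thus $\xi_{i-1}=\xi'$, as required.

By descending induction, $c$ commutes with $b_1,\dots,b_{j-1}$, and $\omega_0\in\Omega_c$. The last statement says that $a=c=b_j$.
\end{proof}

\begin{prop}\label{prop: products}
Let $a_1,\dots,a_n,b_1,\dots,b_l\in\Upsilon$ satisfy
$$(a_1-1)\cdots(a_n-1)=(b_1-1)\cdots(b_l-1)$$
in $\bZ[P]$. Then $n=l$, and $(b_1,\dots,b_l)$ can be turned into $(a_1,\dots,a_n)$ by repeatedly exchanging consecutive commuting terms.
\end{prop}
\begin{proof}
We use induction on $n$. If $n=0$, then applying the augmentation $\bZ[P]\to\bZ$ shows that $l=0$. If $n\geq1$, then by Lemma \ref{lem: divisor} some exchanges of the allowed kind achieve $b_1=a_1$, and they do not change the product. As $a_1$ has infinite order, $a_1-1$ is not a zero divisor. We cancel it and apply the induction hypothesis.
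\end{proof}

We now return to Artin groups. The change of generators in the next proof comes from \cite{Paris, GP05}.

\begin{thm}\label{thm: R implies Birman}
If $\Gamma$ has property {\rm(R)}, then $\eta\colon M_\Gamma\to\bZ[G_\Gamma]$ is injective, and $0$ is not in its image.
\end{thm}
\begin{proof}
Let $P=P_\Gamma$ and let $\Upsilon$ be the set of squares of meridians. Condition (a) follows from Lemma \ref{lem: roots}(i). To check (b), let $a,b$ be meridians whose squares are distinct and commute. Then $a$ and $b$ commute by Lemma \ref{lem: roots}(ii), and (R2) shows that $\theta(a)\neq\theta(b)$. If $pa^2p^{-1}=b^2$ for some $p\in P_\Gamma$, then $pap^{-1}=b$ by Lemma \ref{lem: roots}(i). This gives the contradiction $\theta(a)=\theta(b)$, so (b) holds.

For a meridian $a=gvg^{-1}$, put $\delta_a=g\tau_vvg^{-1}\in M_\Gamma$. By (R1), this depends only on $a$. We have
$$h\delta_ah^{-1}=\delta_{hah^{-1}}\quad(h\in G_\Gamma),\qquad \eta(\delta_a)=a^2-1.$$
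If $m_{u,v}=2$, then $\delta_u$ and $\delta_v$ commute by \eqref{eq: relations}. So (R2) implies that $\delta_a$ and $\delta_b$ commute whenever $a^2$ and $b^2$ do.

Since $\tau_v=\delta_vv^{-1}$, every element of $M_\Gamma$ can be written as $\mu=\delta_{a_1}\cdots\delta_{a_n}g$, with $n\geq0$ and $g\in G_\Gamma$. Then
$$\eta(\mu)=(a_1^2-1)\cdots(a_n^2-1)\,g.$$
In the expansion of this product, the only term of least degree is $(-1)^ng$. Hence $\eta(\mu)\neq0$, and $\eta(\mu)$ determines $g$.

Suppose that $\mu'=\delta_{b_1}\cdots\delta_{b_l}h$ has the same image as $\mu$. Then $g=h$, and
$$(a_1^2-1)\cdots(a_n^2-1)=(b_1^2-1)\cdots(b_l^2-1).$$
By Proposition \ref{prop: products}, the two sequences of squares differ by exchanges of consecutive commuting terms. Each such exchange can be carried out on the corresponding elements $\delta_a$, and so $\mu=\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
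Graphs of spherical type have property (R) by Lemma \ref{lem: spherical}, and complete graphs of type $\tilde A_n$ have it by Lemma \ref{lem: affine}. A graph with a CAT(0) Deligne complex has it by Lemma \ref{lem: spherical} and Proposition \ref{prop: combination}. Hence $\Gamma$ has property (R) by Corollary \ref{cor: complete}, and $\eta$ is injective by Theorem \ref{thm: R implies Birman}.

Graphs of spherical type and of FC-type clearly satisfy the hypothesis. If $\Gamma$ is even or two-dimensional, then every subgraph of $\Gamma$ is {\it locally reducible}, meaning that its irreducible subgraphs of spherical type have at most two vertices. (Any larger one contains an edge labelled $3$.) Charney \cite{Charney} proved that the Deligne complex of a locally reducible graph is CAT(0), extending the two-dimensional case of \cite{CD}. So the hypothesis holds for these graphs too.
\end{proof}

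The {\it virtual singular braid monoid} $VSB_n$ of \cite{CPM} is generated by the singular braid monoid, with generators $\sigma_i^{\pm1},\tau_i$, and the symmetric group $\mathfrak S_n$, with generators $\nu_i=(i\ \,i+1)$, where $1\leq i\leq n-1$. The additional relations say that $\nu_i$ commutes with $\sigma_j$ and $\tau_j$ for $|i-j|\geq2$, and that
\begin{equation}\label{eq: mixed}
\nu_i\sigma_{i+1}\nu_i=\nu_{i+1}\sigma_i\nu_{i+1},\qquad \nu_i\tau_{i+1}\nu_i=\nu_{i+1}\tau_i\nu_{i+1}.
\end{equation}
Omitting the $\tau_i$ gives the virtual braid group $VB_n$. The desingularization map fixes $\sigma_i^{\pm1}$ and $\nu_i$, and sends $\tau_i$ to $\sigma_i-\sigma_i^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm: virtual}]
Let $\Lambda$ be the Artin graph whose vertices are the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$. Disjoint pairs are joined by an edge labelled $2$. For distinct $i,j,k$, the pairs $(i,j)$ and $(j,k)$ are joined by an edge labelled $3$. There are no other edges.

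The group $\mathfrak S_n$ acts on $\Lambda$, and it is known that $VB_n\cong G_\Lambda\rtimes\mathfrak S_n$ (see \cite{GP12}). The same argument gives $VSB_n\cong M_\Lambda\rtimes\mathfrak S_n$, as follows. In one direction, send $\sigma_i$ to the vertex $(i,i+1)$ and $\tau_i$ to $\tau_{(i,i+1)}$, and use the identity on $\mathfrak S_n$. This respects the defining relations of $VSB_n$. In the other direction, send $(i,j)$ to $\pi\sigma_1\pi^{-1}$ and $\tau_{(i,j)}$ to $\pi\tau_1\pi^{-1}$, where $\pi\in\mathfrak S_n$ satisfies $\pi(1)=i$ and $\pi(2)=j$. The choice of $\pi$ does not matter, because $\sigma_1$ and $\tau_1$ commute with $\nu_3,\dots,\nu_{n-1}$. By \eqref{eq: mixed}, the images of $(i,i+1)$ and $\tau_{(i,i+1)}$ are $\sigma_i$ and $\tau_i$. Every edge of $\Lambda$ lies in the orbit of $\{(1,2),(2,3)\}$ or of $\{(1,2),(3,4)\}$, so the relations of $M_\Lambda$ are respected. The two maps are mutually inverse.

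Think of $(i,j)$ as an arrow from $i$ to $j$. In a complete subgraph of $\Lambda$, no two arrows share a head, share a tail, or are opposite. So the arrows form disjoint oriented paths and oriented cycles of length at least $3$. Hence the complete irreducible subgraphs of $\Lambda$ have type $A_k$ or $\tilde A_k$, as observed in \cite{GP12}. As in the previous proof, $\Lambda$ has property (R).

The desingularization map sends $\mu\pi$, with $\mu\in M_\Lambda$ and $\pi\in\mathfrak S_n$, to $\eta(\mu)\pi$. By Theorem \ref{thm: R implies Birman}, this is a non-zero element supported in the coset $G_\Lambda\pi$. So it determines $\pi$, and then also $\mu$.
\end{proof}

Equality in $\bZ[G]$ is decidable whenever the word problem in $G$ is, and the word problem in $VB_n$ was solved in \cite{GP12}. We obtain the following consequence, which for FC-type is already in \cite{GP05}.

\begin{cor}
If $\Gamma$ is as in Theorem \ref{thm: main} and $G_\Gamma$ has solvable word problem, then so does $M_\Gamma$. The monoid $VSB_n$ has solvable word problem.
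\end{cor}

We finish by showing that property (R) is exactly what the remaining cases require. The hypothesis of the next proposition is the main theorem of \cite{AF} for even graphs of FC-type, and a proof for all Artin graphs has been announced in \cite{OpenAI}. It was not used above.

\begin{prop}\label{prop: converse}
Suppose that the intersection of any two parabolic subgroups of $G_\Gamma$ is parabolic. Then $\eta$ is injective if and only if $\Gamma$ has property {\rm(R)}.
\end{prop}
\begin{proof}
One implication is Theorem \ref{thm: R implies Birman}. For the other, assume that $\eta$ is injective.

Let $a=gug^{-1}$ and $b=hvh^{-1}$ satisfy $a^{2k}=b^{2k}$ with $k\geq1$. Then $\langle a\rangle\cap\langle b\rangle$ is a non-trivial parabolic subgroup, so it contains an element of degree $1$. That element equals both $a$ and $b$. Hence $g\tau_ug^{-1}$ and $h\tau_vh^{-1}$ have the same image $a-a^{-1}$, and (R1) follows. We may therefore write $\tau_a=g\tau_ug^{-1}$.

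Let $T$ be the monoid with a generator $t_a$ for each meridian $a$, and with a relation $t_at_b=t_bt_a$ for each pair $a,b$ that is simultaneously conjugate to the ends of an edge labelled $2$. The group $G_\Gamma$ acts on $T$ by conjugating the indices. By \eqref{eq: relations}, the identity of $G_\Gamma$ extends to a homomorphism $M_\Gamma\to T\rtimes G_\Gamma$ with $\tau_a\mapsto t_a$ (compare \cite{GP05}).

If $a,b$ are distinct commuting meridians, then $\eta(\tau_a\tau_b)=\eta(\tau_b\tau_a)$. So $\tau_a\tau_b=\tau_b\tau_a$, and hence $t_at_b=t_bt_a$. Two distinct words of length two are equal in $T$ only if they form a defining relation. This proves (R2).
\end{proof}

\end{document}
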